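# Multi-Qubit Gate at the Speed Limit for Trapped Ions in a Static Magnetic Gradient or a Travelling Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-qubit phase gate for ions in a static magnetic gradient is presented, together with a matching two-qubit speed limit. For small Lamb-Dicke parameter $\eta$, mode frequency $\nu$ and peak Rabi frequency $\Omega$, the maximally entangling gate takes a time arbitrarily close to $2\pi/(c\eta\nu)$, where $c$ is an explicit function of $\Omega/\nu$. Its error is $O(\eta^2\ln^4\eta^{-1})$, uniformly over slow magnetic noise and over a finite interval of Rabi frequency errors on each ion. At nonzero temperature, no single-ion control is faster unless the return of the motion relies on a fine-tuned gradient. Even with fine tuning, at most 13.4% of the time could be saved. The same results hold for gates driven by a travelling laser wave.

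---

A static magnetic gradient couples ionic qubits to their motion [1], so that Mølmer-Sørensen (MS) gates [2] can be driven by microwaves. Cohen, Weidt, Hensinger and Retzker [3] proposed dressing the qubits at $\Omega\simeq\nu$, as in the light-shift gate [4], and adding a second dressing field. Their gate takes a time $2\pi/(\eta\nu)$ and suppresses small magnetic and Rabi frequency errors. A phase-modulated version has been demonstrated [5], and its drive has recently been optimized [6].

Other schemes use bichromatic fields [7–9] or pulse trains. With strong pulses, the time of Arrazola and Casanova [10] approaches $\pi^2/(2\eta\nu)$. For lasers, resilience to amplitude errors has been obtained from higher sidebands [11,12] and from numerically optimized standing-wave drives [13]. Minimal gate times are known for directly coupled qubits [14,15], and forces along a fixed spin axis have been optimized [16,17]. Those results do not cover a general drive in a gradient, whose forces at different times need not commute.

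Here we address the minimal time for every $\Omega/\nu$, and obtain three improvements. For $\Omega<\nu$, our gate is faster than the dressed and bichromatic gates by up to $4/\pi$. For every $\Omega$, it tolerates finite Rabi frequency errors at an asymptotically vanishing cost in time. Finally, its duration is matched by lower bounds that allow arbitrary non-commuting controls.

We first derive the gate and bound the neglected terms. We then make it robust, prove the lower bounds, and transfer the results to lasers.

## I. Method

In the frame of the bare qubits, $N$ ions are described by

$$
H=\sum_m\nu_mb_m^\dagger b_m+\frac{\eta\nu}{2}\sum_{j,m}\kappa_{jm}\sigma_z^j(b_m+b_m^\dagger)+\frac12\sum_j\Big[s_j(\Omega_x^j\sigma_x^j+\Omega_y^j\sigma_y^j)+(\Delta_j+\delta_j)\sigma_z^j\Big].\tag{1}
$$

The center of mass mode has $\nu_1=\nu$ and $\kappa_{j1}=1$. The other ratios $\nu_m/\nu$ are assumed irrational, as they are for the axial modes of two or three ions.

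The controls obey $|\Omega_x^j(t)+i\Omega_y^j(t)|\le\Omega=r\nu$. The control $\Delta_j(t)$ is unrestricted, and covers phase modulation, phase jumps and the RF field of Ref. [3]. The constants $s_j$ are unknown Rabi frequency factors, and $\delta_j(t)$ is magnetic noise.

A gate should act on the spins and restore the motion. Let $U$ be the propagator in the interaction picture of the modes, and $\rho$ their thermal state. The error with respect to a spin gate $G$ is

$$
\mathcal E=1-\big|2^{-N}\,\mathrm{Tr}[(G^\dagger\otimes1)\,U\,(1\otimes\rho)]\big|^2 .\tag{2}
$$

It bounds the process infidelity of the spins from above. The target is $G_\theta=\exp(i\theta\sum_{j<k}\sigma_z^j\sigma_z^k)$ with $0<\theta\le\pi/4$. The relevant time is

$$
T_*=\frac{4\sqrt{\pi\theta}}{c\,\eta\nu},\qquad 
c=c(r)=\frac4\pi\times\begin{cases}\dfrac{r\cos(\pi r/2)}{1-r^2},&r<1,\\[2mm]\dfrac{\cos(\pi/2r)}{1-r^{-2}},&r>1,\end{cases}\tag{3}
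$$

with $c(1)=1$. Throughout, $\eta\to0$ with the other dimensionless parameters fixed, and $K$ denotes constants independent of $\eta$. We prove two statements.

**The gate.** For each $r$ there is an $s_+>1$ with the following property, and $s_+=5/(3r)$ is allowed when $r\le1$. Fix $p>0$ and $\Lambda>0$. For small $\eta$ there is a waveform, the same for all ions, that implements $G_\theta$ with

$$
T\le(1+p)T_*,\qquad \mathcal E\le K\eta^2\ln^4(1/\eta).\tag{4}
$$

This holds for all $s_j\in[1,s_+]$, and for all $\delta_j(t)$ whose magnitude and total variation during the gate are at most $\Lambda\eta\nu$.

**The speed limit.** Take two ions and the single-mode model of Ref. [3], with $s_j=1$, $\delta_j=0$ and mean phonon number $\bar n$. Consider any sequence of controls for which $\mathcal E\to0$ as $\eta\to0$, with respect to gates equal to $G_\theta$ up to single-qubit operations.

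Call the sequence *gradient tolerant* if, for every $\lambda$ in some open interval, the same controls with coupling $\lambda\eta$ still give $\mathcal E\to0$ with respect to some spin gates. These gates may depend on $\lambda$ in any way, so only the return of the motion is required. Geometric phase gates, including ours, have this property. Then

$$
\liminf_{\eta\to0}\frac{T}{T_*}\ \ge\ \begin{cases}1,&\bar n>0,\ \text{gradient-tolerant controls},\\ \sqrt{1-\theta/\pi},&\bar n>0,\ \text{all controls},\\ 1/2,&\bar n=0,\ \text{all controls}.\end{cases}\tag{5}
$$

Since Eq. (5) assumes perfect calibration at $s_j=1$, the robust gate is asymptotically as fast as the weakest field in its tolerance interval allows.

## II. Derivation of the Hamiltonian

We move to the interaction picture of the modes and of the applied controls, including the factors $s_j$. There $\sigma_z^j$ becomes $\mathbf n_j(t)\cdot\boldsymbol\sigma^j$, with $|\mathbf n_j|=1$ and $|\dot{\mathbf n}_j|\le s_j\Omega$. The control $\Delta_j$ does not enter this bound, because it commutes with $\sigma_z^j$.

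In the slow time $u=\eta\nu t/4$, the Hamiltonian is exactly

$$
H(u)=\sum_m(F_mb_m^\dagger+F_m^\dagger b_m)+B,\qquad F_m=\sum_j\kappa_{jm}\mathbf v_{jm}\cdot\boldsymbol\sigma^j,\tag{6}
$$

where $\mathbf v_{jm}=2\mathbf n_je^{i\nu_mt}$ and $B=\sum_j(2\delta_j/\eta\nu)\,\mathbf n_j\cdot\boldsymbol\sigma^j$. We write $\tau=\eta\nu T/4$ and omit the index $m=1$.

We first find the largest resonant force at $s_j=1$. Let $f=\mathbf e\cdot\mathbf n_j$ for a real unit vector $\mathbf e$. Between the times $t_0\pm\varphi/\nu$, the vector $\mathbf n_j$ turns by at most $2r\varphi$. Hence

$$
|f(t_0+\varphi/\nu)-f(t_0-\varphi/\nu)|\le2\sin w(\varphi),\qquad w(\varphi)=\min(r\varphi,\pi/2).
$$

Pairing $\varphi$ with $-\varphi$, as in Lebesgue's classical estimate of Fourier coefficients, gives

$$
\Big|\frac2\pi\int_{-\pi/2}^{\pi/2}f(t_0+\varphi/\nu)\sin\varphi\,d\varphi\Big|\le\frac4\pi\int_0^{\pi/2}\sin w(\varphi)\sin\varphi\,d\varphi=c(r).
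$$

For any phase $\chi$, we can cut the time axis at the extrema of $\cos(\nu t-\chi)$ and apply this bound to each half period. For every slow-time interval $I$ it follows that

$$
\Big|\int_I\mathbf e\cdot\mathbf v_j\,du\Big|\le c|I|+O(\eta).\tag{7}
$$

To attain Eq. (7), extend $w$ from $[0,\pi/2]$ to an odd function with $w(\varphi+\pi)=-w(\varphi)$, and apply

$$
\Omega_x^j(t)=\frac{d}{dt}w(\omega t),\qquad\omega=\nu-\epsilon .\tag{8}
$$

For $r\le1$ this field has constant amplitude and reverses sign every half period. For $r>1$ it consists of $\pi$ pulses of alternating sign.

An ion with factor $s$ has $\mathbf n=(0,\sin sw,\cos sw)$. The last component contains only even harmonics of $\omega$. The first harmonic of $\sin sw$ has amplitude

$$
C(s)=\frac4\pi\int_0^{\pi/2}\sin[sw(\varphi)]\sin\varphi\,d\varphi,\qquad C(1)=c .\tag{9}
$$

At $s_j=1$, the resonant part of $F$ is therefore $ic\,e^{i\epsilon t}\sum_j\sigma_y^j$.

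For $F=ic\,e^{2\pi iu/\tau}\Sigma$ with a fixed Hermitian spin operator $\Sigma$, the Magnus series ends at second order [2] and gives

$$
U(\tau)=\exp\!\big(ic^2\tau^2\Sigma^2/2\pi\big).\tag{10}
$$

Choosing $\epsilon=2\pi/T_*$ makes $c^2\tau^2=\pi\theta$, which yields $G_\theta$ in the $\sigma_y$ basis.

The table compares force amplitudes, which are proportional to the gate speed, at equal peak Rabi frequency. For $r<1$, the first row refers to a dressing field detuned so that its generalized Rabi frequency is $\nu$.

| Drive | $r\ll1$ | $r=1/2$ | $r=1$ | $r=2$ | $r\to\infty$ |
|---|---|---|---|---|---|
| Continuous dressing | $r$ | 0.500 | 1 | 1 | 1 |
| Bichromatic, $\max_{x\le r}2J_1(x)$ | $r$ | 0.485 | 0.880 | 1.164 | 1.164 |
| Eq. (8) | $4r/\pi$ | 0.600 | 1 | 1.200 | 1.273 |

For $r>1$, $c(r)$ is the top-hat coefficient of Ref. [10]. In that range our contributions are the optimality and the robustness.

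## III. Bounding the neglected terms

Let $H$ and $H'$ have the form (6) on $[0,\tau]$, with bounded measurable coefficients. Suppose that $\int_0^u(F_m-F_m')$ and $\int_0^u(B-B')$ have norm at most $\varepsilon$ for all $u$. With $\mathcal N=1+\sum_mb_m^\dagger b_m$, we claim that

$$
\|[U(u)-U'(u)]\Psi\|\le K\varepsilon\|\mathcal N\Psi\| ,\tag{11}
$$

and likewise for the adjoints.

It suffices to take $\Psi$ with finitely many phonons. If it has at most $l$, the $k$th Dyson term is bounded by $K^k\sqrt{(l+k)!/l!}/k!$, which justifies the operations below.

The commutator $i[H,\mathcal N^2]$ is bounded as a quadratic form by $K\mathcal N^2$. By Grönwall's inequality, forward and backward evolution therefore increase $\|\mathcal N\Psi\|$ by at most a constant factor. For $X(u)=\int_0^u(H-H')$ we have

$$
\frac{d}{du}\big[U'^\dagger(1+iX)U\big]=U'^\dagger(XH-H'X)U .
$$

Each of $X$, $XH$ and $H'X$ maps a vector $\Phi$ to one of norm at most $K\varepsilon\|\mathcal N\Phi\|$. Integration gives Eq. (11). The adjoint bound follows from $U^\dagger-U'^\dagger=U'^\dagger(U'-U)U^\dagger$.

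Two elementary estimates supply $\varepsilon$ for a drive of period $t_c$.

1. A bounded periodic function of zero mean, multiplied by a function of bounded size and variation, has a slow-time integral $O(\eta\nu t_c)$. This follows by integration by parts.
2. A bounded periodic function multiplied by $e^{i\nu_mt}$ has a slow-time integral $O(\eta\nu t_c/|\sin(\nu_mt_c/2)|)$. This follows by summing a geometric series.

Thus the waveform (8), stopped at the last complete period before $T_*$, has $\mathcal E=O(\eta^2)$ in the absence of noise. This bound includes all counter-rotating terms and spectator modes.

## IV. Robustness to noise

The waveform (8) has two weaknesses. Its force $C(s)$ depends on the Rabi frequency, and the mean of $\mathbf n$ couples to magnetic noise. We remove the first by tilting each spin through an angle that depends on its own $s$, so that a stronger force is reduced by a smaller projection. We remove the second by an echo.

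This requires $C(s)\ge c$ on $[1,s_+]$. Such an $s_+>1$ always exists, since Eq. (9) gives $C'(1)>0$. For $r\le1$, $C$ is a concave function of $rs\in[0,2]$, and at $rs=5/3$ it equals $15\sqrt3/(8\pi)>1\ge c$. Hence $s_+=5/(3r)$ is allowed. At $r=1$, this is a range of $\pm25\%$ about the central Rabi frequency.

### A. Rotations that depend on the Rabi frequency

Such rotations are a standard aim of ensemble control [18]. We need the following quantitative version. If $\beta(s)$ is real analytic on $[1,s_+]$, then $e^{-i\beta(s)\sigma_x/2}$ can be produced within $\varepsilon$, uniformly in $s$, by $O(\ln^2\varepsilon^{-1})$ pulses of fixed length.

We use a result of quantum signal processing [19,20]. Let $d$ be even, let $P$ be a real even polynomial of degree at most $d$, and let $Q$ be a real odd polynomial of degree at most $d-1$. Suppose that $P^2+(1-x^2)Q^2\le1$ on $[-1,1]$. Then $d$ pulses $e^{i\alpha\sigma_x}$, interleaved with $z$ rotations independent of $\alpha$, produce a unitary

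$$
P(\cos\alpha)+i\sin\alpha\,Q(\cos\alpha)\,\sigma_x+i(y\sigma_y+z\sigma_z),\qquad y,z\ \text{real}.
$$

Choose the pulse length so that $\alpha=\pi s/(4s_+)$. Using a cutoff of Gevrey class 2, extend $\beta$ to an odd $\pi$-periodic function of $\alpha$ in that class. The Fourier coefficients of $e^{-i\beta/2}$ are then real, and decay as $e^{-\gamma\sqrt{|k|}}$ for some $\gamma>0$.

Truncation and rescaling give a trigonometric polynomial $Z$ of degree $d=O(\ln^2\varepsilon^{-1})$, with $|Z|\le1$ and $|Z-e^{-i\beta/2}|\le\varepsilon^2/8$. Its real and imaginary parts have the required forms $P(\cos\alpha)$ and $\sin\alpha\,Q(\cos\alpha)$. Unitarity gives $y^2+z^2=1-|Z|^2\le\varepsilon^2/4$, which proves the claim.

### B. The gate sequence

Set

$$
a=\frac{c}{\sqrt{1+p}},\qquad\beta(s)=\arcsin\frac{a}{C(s)} .
$$

This $\beta$ is analytic because $a<C(s)$. Construct the $x$ rotations by $\beta$ and by $\pi-\beta$ to accuracy $\eta^2$. Pad each with idle time to $\ell=O(\ln^2\eta^{-1})$ periods $2\pi/\omega$.

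Fix an integer $q$ with $q/(q+2)\ge(1+p)^{-1/2}$. One cycle has four parts:

1. Rotate by $\beta$, apply the negative of Eq. (8) for $q\ell$ periods, and rotate by $\pi-\beta$.
2. Repeat part 1 with the positive sign in Eq. (8).
3. Repeat part 1 with all transverse fields reversed.
4. Repeat part 2 with all transverse fields reversed.

The gate contains $O(1/\eta)$ composite rotations. Replacing each completed one by its ideal value therefore changes $\mathbf n$ and the final frame by $O(\eta)$. After this replacement, $\mathbf n$ has period $t_c=8\pi(q+2)\ell/\omega$, and the frame returns to the identity after each cycle.

Parts 1 and 2 are each a $\pi$ rotation about $x$. Parts 3 and 4 are their conjugates by $\sigma_z$, so $n_x$ and $n_y$ change sign between the two halves of the cycle, while $n_z$ repeats. During the composite rotations, $n_z$ has opposite values in parts 1 and 2. During the waveform, its two values add to

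$$
\cos(\beta-sw)-\cos(\beta+sw)=2\sin\beta\,\sin sw .
$$

All segments last whole periods, so the cycle averages are

$$
\langle\mathbf n\rangle=0,\qquad\langle2\mathbf ne^{i\omega t}\rangle=i\tilde c\,\hat{\mathbf z},\qquad\tilde c=\frac{q}{q+2}\,C(s)\sin\beta(s)=\frac{qa}{q+2}.\tag{12}
$$

The noise averages to zero, and the force $\tilde c\ge c/(1+p)$ is independent of $s$.

Take $\epsilon=2\pi\tilde c/(cT_*)$, and stop at the last complete cycle before $2\pi/\epsilon\le(1+p)T_*$. By equidistribution, increasing $\ell$ by at most a factor of two keeps all the numbers $4(q+2)\ell\nu_m/\nu$, $m\ge2$, a fixed distance from the integers. Since $\eta\ell\to0$, the same holds for $\nu_mt_c/2\pi$.

The two estimates of Sec. III now give Eq. (11) with $\varepsilon=O(\eta\ell)$, uniformly in $s_j$ and $\delta_j$. The comparison Hamiltonian has only the coefficient $F'=i\tilde ce^{i\epsilon t}\sum_j\sigma_z^j$. The omitted fraction of a cycle contributes the same order.

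By Eq. (10), the comparison propagator is $G_\theta$ up to a phase. The error (2) is at most the squared norm in Eq. (11), averaged over the initial states. Hence $\mathcal E\le K\eta^2\ell^2\,\mathrm{Tr}(\rho\mathcal N^2)$, which proves Eq. (4).

Replacing $\eta$ by $\lambda\eta$ only replaces $\theta$ by $\lambda^2\theta$, so this gate is gradient tolerant.

## V. Optimality of the gate time

### A. The weak coupling limit

To prove Eq. (5), choose a subsequence along which the slow duration tends to its lower limit $\tau$, which we may assume finite. Set $\mathbf v_j=0$ after the end of each gate.

The functions $\mathbf v_j$ are bounded, so a further subsequence converges weak-* in $L^\infty$. Their integrals then converge uniformly. By Eq. (11), the propagators and their adjoints converge strongly, uniformly in $u$. By Eq. (7), the limit has the form

$$
H=Fb^\dagger+F^\dagger b,\qquad F=\sum_{j=1,2}\mathbf v_j(u)\cdot\boldsymbol\sigma^j,\qquad|\mathbf e\cdot\mathbf v_j(u)|\le c,\tag{13}
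$$

for almost every $u$ and all real unit vectors $\mathbf e$.

The control frame is a product of single-qubit unitaries. By compactness, the target gates in this frame converge along a subsequence to a gate $G$ locally equivalent to $G_\theta$. If $\bar n>0$, the state $\rho$ has full support, so vanishing error implies

$$
U(\tau)=G\otimes1,\tag{14}
$$

after absorbing a phase in $G$. If $\bar n=0$, this identity holds on the motional ground state.

### B. The distance to an entangling gate

Every analytic path of unitaries $V_\lambda$ from $V_0=1$ to $V_1=G$ satisfies

$$
\int_0^1\|\partial_\lambda V_\lambda\|_1\,d\lambda\ge4\theta,\tag{15}
$$

where $\|\cdot\|_1$ is the trace norm.

To see this, we use the standard local invariant [15]. Put $Y=\sigma_y\otimes\sigma_y$ and $M_\lambda=YV_\lambda^TYV_\lambda$. For $L\in SU(2)\otimes SU(2)$ one has $YL^TY=L^{-1}$. Thus $M_0=1$, while $M_1$ has the doubly degenerate eigenvalues $e^{i\chi\pm2i\theta}$ for some $\chi$.

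These two points are a distance $4\theta$ apart on the circle, so the four eigenphases travel at least $8\theta$ in total. Their velocities are the diagonal elements of $-iM^\dagger\partial_\lambda M$ in an analytic eigenbasis. The sum of their speeds is therefore at most $\|\partial_\lambda M\|_1\le2\|\partial_\lambda V\|_1$, which gives Eq. (15).

### C. Removing the transverse force

Equation (13) allows a spin to couple to the two quadratures through different Pauli operators, as in a Jaynes-Cummings interaction. We now show that this freedom does not help when Eq. (14) holds.

Let $D$ displace the mode by $Re^{i\chi}$, and put $\mathbf h_j=\mathrm{Re}(\mathbf v_je^{-i\chi})$. Then

$$
D^\dagger HD=H+2R\sum_j\mathbf h_j\cdot\boldsymbol\sigma^j .
$$

For each $j$, the sets $\{u:\mathbf h_j=0,\ \mathbf v_j\ne0\}$ are disjoint for different $\chi$ modulo $\pi$. We can therefore choose $\chi$ so that they have measure zero for both ions.

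Let $W(u)$ be the local propagator generated by the added term. Then $U_R=W^\dagger D^\dagger UD$ is generated by the force $F_R=W^\dagger FW$, and $U_R(\tau)=W^\dagger(\tau)G\otimes1$. For constant $\mathbf e$,

$$
\frac{d}{du}W^\dagger(\mathbf e\cdot\boldsymbol\sigma^j)W=-4R\,W^\dagger[(\mathbf h_j\times\mathbf e)\cdot\boldsymbol\sigma^j]W .
$$

The integral of $W^\dagger[(\mathbf h_j\times\mathbf e)\cdot\boldsymbol\sigma^j]W$ over any interval is thus $O(1/R)$. By approximation with step functions, it tends to zero for every integrable $\mathbf e(u)$.

The functions $\mathbf h_j\times\mathbf e$ are $L^1$-dense among the integrable vector functions that are perpendicular to $\mathbf h_j$ and vanish where it does. Hence the part of $\mathbf v_j$ perpendicular to $\mathbf h_j$ disappears from the weak-* limit of $F_R$.

Along a subsequence $R\to\infty$, this limit is

$$
F'=a_1S_1+a_2S_2,\qquad a_j=\hat{\mathbf h}_j\cdot\mathbf v_j,\qquad S_j=\lim W^\dagger(\hat{\mathbf h}_j\cdot\boldsymbol\sigma^j)W,
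$$

where $\hat{\mathbf h}_j=\mathbf h_j/|\mathbf h_j|$, taken as zero when $\mathbf h_j=0$. Each $S_j(u)$ is a traceless Hermitian operator on ion $j$ of norm at most one, and $|a_j|\le c$. Therefore

$$
F'^\dagger F'\le4c^2,\qquad\mathrm{Tr}\,F'^\dagger F'\le8c^2 .\tag{16}
$$

By Eq. (11), $U_R$ converges to the propagator $U'$ of this force. Moreover $U'(\tau)=G'\otimes1$, with $G'$ locally equivalent to $G_\theta$. The forces at different times still need not commute.

### D. Gradient-tolerant controls

Let $U_\lambda$ be generated by $\lambda H$, with $H$ from Eq. (13). Gradient tolerance gives $U_\lambda(\tau)=V_\lambda\otimes1$ on an interval of $\lambda$. By the Dyson bound of Sec. III, the Fock matrix elements of $U_\lambda$ are entire in $\lambda$. The factorization therefore holds for all real $\lambda$, and $V_\lambda$ is an analytic path from $1$ to $G$.

Fix $0<\lambda\le1$, and define the bounded operator $A(u)=\int_0^uU_\lambda^\dagger FU_\lambda$. The Heisenberg equation gives $U_\lambda^\dagger bU_\lambda=b-i\lambda A$. Since the motion is restored, $A(\tau)=0$.

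For $\Gamma=iV_\lambda^\dagger\partial_\lambda V_\lambda$, Duhamel's formula gives

$$
\Gamma\otimes1=\int_0^\tau U_\lambda^\dagger HU_\lambda\,du=i\lambda\int_0^\tau(A^\dagger\dot A-\dot A^\dagger A)\,du .\tag{17}
$$

The terms linear in $b$ and $b^\dagger$ have dropped out because $\int\dot A\,du=0$. Equation (17) extends the usual phase-space area law to non-commuting forces.

Now apply Sec. V C to $\lambda H$. Conjugation by $D$ leaves $\Gamma\otimes1$ unchanged, and replaces $A$ by $A_R=\int_0^uU_R^\dagger F_RU_R$. Because $U_R$ and its adjoint converge strongly and $F_R$ converges weak-*, the closed curves $A_R(u)\Psi$ converge uniformly to

$$
y(u)=\int_0^uU'^\dagger F'U'\Psi .
$$

Their derivatives are uniformly bounded, so an integration by parts shows that their areas converge as well. Consequently

$$
|\langle\Psi|\Gamma|\Psi\rangle|=2\lambda\Big|\mathrm{Im}\!\int_0^\tau\!\langle y|\dot y\rangle\,du\Big|\le\frac{\lambda\tau}{\pi}\int_0^\tau\|F'U'\Psi\|^2du .\tag{18}
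$$

The last step is Wirtinger's inequality, which follows from $|k|\le k^2$ in the Fourier series of $y$.

Take $\Psi=\psi_k\otimes|l\rangle$, where the $\psi_k$ diagonalize $\Gamma$. Sum over $k$ and average over $0\le l<l_0$. If $\Pi$ projects onto these Fock levels, the integrand becomes $\mathrm{Tr}(F'^\dagger F'U'\Pi U'^\dagger)/l_0$.

The commutator of $\Pi$ with the Hamiltonian has rank at most eight and norm $O(\sqrt{l_0})$. Hence $\|U'\Pi U'^\dagger-\Pi\|_1=O(\sqrt{l_0})$, and the integrand tends to $\mathrm{Tr}\,F'^\dagger F'$ as $l_0\to\infty$. Equation (16) now gives

$$
\|\partial_\lambda V_\lambda\|_1=\|\Gamma\|_1\le8\lambda c^2\tau^2/\pi .
$$

Integrating over $\lambda$ and using Eq. (15), we obtain $c^2\tau^2\ge\pi\theta$. This is the first line of Eq. (5).

### E. Arbitrary controls

Without gradient tolerance we use the isoholonomic inequality [21,22], and include its short proof.

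Let $G'\psi_k=e^{i\phi_k}\psi_k$ with $|\phi_k|\le\pi$. Equation (15), applied to the path with eigenphases $\lambda\phi_k$, gives $\sum_k|\phi_k|\ge4\theta$.

The curve $\Phi(u)=U'^\dagger(u)(\psi_k\otimes|0\rangle)$ satisfies

$$
\Phi(\tau)=e^{-i\phi_k}\Phi(0),\qquad\langle\Phi|\dot\Phi\rangle=0,\qquad\|\dot\Phi\|^2=\langle\psi_k|F'^\dagger F'|\psi_k\rangle .
$$

Expand it in the functions $e^{-ixu/\tau}$ with $x\in\phi_k+2\pi\mathbb Z$. The squared norms of the coefficients form a probability distribution with mean zero and second moment $L_k=\tau\int\|\dot\Phi\|^2du$.

Let $x_-\le0\le x_+$ be adjacent allowed values. Averaging the inequality $(x-x_-)(x-x_+)\ge0$ gives

$$
L_k\ge|\phi_k|(2\pi-|\phi_k|).\tag{19}
$$

By Eq. (16), $L_k\le4c^2\tau^2$ and $\sum_kL_k\le8c^2\tau^2$. If some $|\phi_k|\ge2\theta$, the first bound gives $4c^2\tau^2\ge2\theta(2\pi-2\theta)$. Otherwise the second gives $8c^2\tau^2\ge4\theta(2\pi-2\theta)$. In both cases $c^2\tau^2\ge\theta(\pi-\theta)$, which is the second line of Eq. (5).

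At $\bar n=0$, Sec. V C is unavailable, and we apply Eq. (19) directly to $U$ and $G$. Bessel's inequality for $\mathbf n_j$ and $\dot{\mathbf n}_j$ gives $|\mathbf v_j|^2\le2\min(1,r^2)$ in the limit. Also $c\ge\min(1,r)$, because $\sin w\ge\min(1,r)\sin\varphi$. Thus $\mathrm{Tr}\,F^\dagger F\le16c^2$.

The right side of Eq. (19) is at least $(2\pi-4\theta)\min(|\phi_k|,4\theta)$. Summing over $k$ gives

$$
16c^2\tau^2\ge4\theta(2\pi-4\theta)\ge4\pi\theta,
$$

which is the third line of Eq. (5).

## VI. Effect of the second mode

Reference [3] suggests that coupling to both axial modes could accelerate a two-ion gate. The stretch mode has $\nu_2=\sqrt3\nu$ and $\kappa_{j2}^2=1/\sqrt3$.

The proofs for $\bar n>0$ carry over with $F^\dagger F$ replaced by $\sum_mF_m^\dagger F_m$. In Sec. V C both modes are displaced, and almost every direction is admissible by Fubini's theorem. In Sec. V D the average runs over both Fock indices. The constant $c^2$ is then replaced by an upper bound on $|f_1|^2+|f_2|^2/\sqrt3$, where $f_m=2\langle fe^{i\nu_mt}\rangle$ are the local Fourier amplitudes of $f=\mathbf e\cdot\mathbf n_j$.

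Since $\dot{\mathbf n}_j\perp\mathbf n_j$, we have $f^2+\dot f^2/\Omega^2\le1$. Bessel's inequality gives $\sum_m|f_m|^2\le2r^2/(1+r^2)$.

Next put $z=\sum_mf_me^{-i\nu_mt}$. Its two phases are equidistributed, so

$$
\tfrac12\sum_m|f_m|^2=\langle f\,\mathrm{Re}\,z\rangle\le\tfrac2\pi\langle|z|\rangle\le\tfrac2\pi\Big(\sum_m|f_m|^2\Big)^{1/2}.
$$

The same argument applies to $\dot f/\Omega$. Together with $|f_1|\le c$, these estimates give

$$
|f_1|^2+\frac{|f_2|^2}{\sqrt3}\le c^2+\frac{\bar c^2-c^2}{\sqrt3},\qquad\bar c=\min\Big\{\frac4\pi,\frac{4r}\pi,\frac{\sqrt2\,r}{\sqrt{1+r^2}}\Big\}.\tag{20}
$$

The ratio $\bar c/c$ is invariant under $r\to1/r$, so take $r\le1$. There $c=(4r/\pi)\prod_{k\ge1}[1-r^2/(2k+1)^2]$. The ratio of the second entry of $\bar c$ to $c$ increases with $r$. The ratio of the third entry to $c$ decreases, because

$$
\sum_{k\ge1}\frac1{(2k+1)^2-r^2}\le\frac14\le\frac1{2(1+r^2)} .
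$$

The entries cross at $r^2=\pi^2/8-1$, where $\bar c/c<1.057$. The second mode therefore weakens the first two lines of Eq. (5) by a factor below $1.034$. At $r=1$, and in the limits $r\to0$ and $r\to\infty$, it does not weaken them at all.

## VII. Realization with lasers

For a travelling wave, or a Raman pair with a fixed wave vector difference, the drive couples to $\sigma_+^je^{i\eta(b+b^\dagger)}$. Its amplitude and phase may be modulated arbitrarily.

Put $J=\frac12\sum_j\sigma_z^j$. The polaron transformation $\exp[-i\eta J(b+b^\dagger)]$ removes the exponential from the drive exactly, and maps

$$
\nu b^\dagger b\ \longmapsto\ \nu b^\dagger b+i\eta\nu J(b^\dagger-b)+\eta^2\nu J^2 .
$$

After the substitution $b\to ib$, the Hamiltonian is Eq. (1) plus $\eta^2\nu J^2$. This term adds $O(\eta)$ to $B$, and the transformation itself changes the initial and final states by $O(\eta)$. Further modes are treated in the same way.

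By Eq. (11), both Eq. (4) and Eq. (5) hold for travelling waves. The saturation of the force is known for bichromatic light, and is avoided by standing waves [7,23]. Equation (5) shows that, with a single travelling wave, it persists for every modulation.

## VIII. Summary

We have constructed a multi-qubit gate whose duration approaches $T_*$ at every Rabi frequency. Its error vanishes uniformly over finite Rabi frequency errors and slow magnetic noise. For two ions and one mode at nonzero temperature, $T_*$ is the exact asymptotic minimum among gradient-tolerant controls. In particular, the time of Ref. [3] is optimal in this class at $\Omega=\nu$. Among all controls that restore the motion, the minimum lies between $\sqrt{1-\theta/\pi}\,T_*$ and $T_*$. Whether fine tuning can exploit this gap remains open.

The results are asymptotic in $\eta$, and the constant in Eq. (4) has not been optimized. The waveform (8) needs no extra time, but the robust sequence has a small overhead only when the gate spans many cycles. Heating, mode frequency drift and microwave crosstalk lie outside Eq. (1), and no fidelity is predicted for a specific apparatus.
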